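\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\q}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{A Wiener Test for Perturbed Tanaka Equations:\\
Semimartingale Drivers, Dyadic Trees and Removable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For orthogonal continuous local martingales $M(\cdot)$, $N(\cdot)$, the second
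dominating the first, and for a continuous adapted process $A(\cdot)$ of finite
variation, we study the equation
\[
 \dd Y(t)=f\big(t,Y(t)\big)\dd M(t)+g\big(Y(t)\big)\dd N(t)+\dd A(t)
\]
with $g>0$ and with $f$ possibly random. A bound on the increments of the
coefficients determines explicit conductances on the tree of dyadic intervals.
We show that recurrence of this tree implies pathwise uniqueness for all drivers.
For bounds that are monotone along the line, recurrence is necessary and
sufficient. It is also necessary and sufficient for each individual nonrandom pair
$(f,g)$ that satisfies a regularity condition, and this condition cannot be
omitted. When $g\equiv1$ we prove, with no regularity at all, that strong
solvability for Brownian drivers implies pathwise uniqueness for all drivers. As
an application, a compact set is removable for $\alpha$-H\"older coefficients,
$0<\alpha<1/2$, exactly when its Riesz capacity of order $\alpha/(1-\alpha)$
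vanishes.
\end{abstract}

\section{\textsc{Introduction}}

Let $M(\cdot)$, $N(\cdot)$ be continuous local martingales that start at zero
and satisfy
\begin{equation}\label{dom}
 \q{M,N}(t)=0,\qquad \q{M}(t)=\int_0^t q(s)\dd\q{N}(s),\qquad 0\le t<\infty
\end{equation}
for a bounded, progressively measurable $q(\cdot)$. Let $A(\cdot)$ be continuous
and adapted, with $A(0)=0$ and finite total variation $\breve A(t)$ on every
$[0,t]$. We shall ask when pathwise uniqueness holds for
\begin{equation}\label{eq}
 Y(t)=y_0+\int_0^t f\big(s,Y(s)\big)\dd M(s)+\int_0^t g\big(Y(s)\big)\dd N(s)+A(t).
\end{equation}
Here $f$ may be random (predictable in $(t,\omega)$, jointly with Borel
measurability in space), and $g:\R\to(0,\infty)$ is a Borel function. We assume
throughout that $f$, $g$ and $1/g$ are bounded when the space variable is confined
to a bounded set.

Think of two particles released at one point and pushed by the same noise. They
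can separate only where the coefficients are rough. How rough must the
coefficients be, and on how large a set? Does the answer depend on the drivers?

For $g\equiv1$, $A\equiv0$ and $f=\sgn$, pathwise uniqueness is due to
\textsc{Prokaj} \cite{Pr}. In their study of planar rank-based diffusions,
\textsc{Fernholz, Ichiba, Karatzas \& Prokaj} extended it as follows, in partial
answer to a question of \textsc{Yor}.

\begin{theorem}[{\cite[Theorem 8.1]{FIKP}}]\label{old}
If $g\equiv1$ and $f:\R\to\R$ is the difference of two increasing functions, then
pathwise uniqueness holds for \eqref{eq}.
\end{theorem}

The proof uses the local time method of \textsc{Perkins} \cite{Pe} and
\textsc{Le Gall} \cite{LG}; see \cite[Section 5]{BBO} for a related extension. For
the equation $\dd Y=g(Y)\dd B$ with one Brownian motion, sufficient conditions were
given by \textsc{Yamada \& Watanabe} \cite{YW}, \textsc{Nakao} \cite{Na},
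\textsc{Le Gall} \cite{LG}, \textsc{Engelbert \& Schmidt} \cite{ES} and
\textsc{Champagnat \& Jabin} \cite{CJ}. \textsc{Barlow} \cite{Ba} found positive
continuous $g$ for which uniqueness fails.

To compare conditions of this kind, let us call a locally bounded Borel
pseudometric $\rho$ on $\R$ a \emph{gauge}. We say that the coefficients
\emph{obey} $\rho$ if, on each bounded interval and for some constant $C$,
\begin{equation}\label{obey}
 |f(t,x)-f(t,y)|+|g(x)-g(y)|\le C\rho(x,y).
\end{equation}
A gauge is \emph{monotone} if $\rho(u,v)\le\rho(x,y)$ whenever $x\le u\le v\le y$.
Concave moduli of continuity give monotone gauges, and so does \textsc{Le Gall}'s
bound $|\varphi(x)-\varphi(y)|^{1/2}$ with $\varphi$ increasing. For a bounded
interval $I$ we set
\begin{equation}\label{h}
\begin{gathered}
 \omega_I(r)^2:=\sup_{0\le u\le r}\int_{I\cap(I-u)}\rho(x,x+u)^2\dd x,\\
 h(I):=\inf\big\{r>0:\ |I|\,\omega_I(r)^2\le r^2\big\},\qquad c(I):=h(I)/|I|.
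\end{gathered}
\end{equation}
We write $\lambda I$ for the concentric dilation of $I$ by the factor $\lambda$.
The letter $J$ always denotes a dyadic interval $[k2^{-m},(k+1)2^{-m})$ with
$m\ge0$. The \emph{energy} of a finite measure $\mu$ on $\R$ is
\begin{equation}\label{energy}
 \cE(\mu):=\sum_J\frac{\mu(J)^2}{c(3J)}\,,\qquad\text{with }0/0:=0 .
\end{equation}
We call $\rho$ \emph{transient} if some $\mu\ne0$ has finite energy, and
\emph{recurrent} otherwise. This is the flow criterion of \cite{Ly} for the dyadic
tree with conductances $c(3J)$. For instance, $\rho=|x-y|^\alpha$ with
$0<\alpha<1$ has $c(3J)\asymp|J|^{\alpha/(1-\alpha)}$, and is recurrent exactly
when $\alpha\ge1/2$.

We shall show in section \ref{S:strength} that \emph{pathwise uniqueness holds for
\eqref{eq}, for all drivers, whenever the coefficients obey a recurrent gauge.}
This contains Theorem \ref{old}. In section \ref{S:weak} we prove two converses.
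First, \emph{a monotone gauge guarantees pathwise uniqueness for all equations
\eqref{eq} that obey it if, and only if, it is recurrent.} Secondly,
\emph{for nonrandom, time-independent $\sigma=(f,g)$ satisfying the regularity
condition \eqref{reg}, pathwise uniqueness holds for all drivers if, and only if,
the gauge $|\sigma(x)-\sigma(y)|$ is recurrent;} in the transient case the equation
with Brownian drivers has no strong solution. The choice $f\equiv0$ is allowed.

Section \ref{S:reduction} shows that \emph{the conclusion of Theorem \ref{old}
holds for a locally bounded Borel $f$ exactly when
$\dd Y=f(Y)\dd B_1+\dd B_2$ has a strong solution.} In section \ref{S:ex} we
identify the removable sets for H\"older coefficients, and return to the planar
diffusions of \cite{FIKP}. We also show there that neither regularity nor
orthogonality can be dropped.

The main tool, developed in section \ref{S:analysis}, is an $L^2$ bound for the
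mean winding number of a planar semimartingale. It combines the estimate of
\textsc{Krylov} \cite[Chapter 2]{Kr} with an isoperimetric inequality in the manner
of \textsc{Banchoff \& Pohl} \cite{BP}. It rests on a determinant inequality of the
type studied by \textsc{Serre} \cite{Se} and, without symmetry, by
\textsc{Guerra, Rai\c{t}\u{a} \& Schrecker} \cite{GRS}. Our stopping intervals are
modelled on those used for Schr\"odinger operators (see \cite{Fe}), and the device
of a slightly resampled noise is familiar from \cite{Ts}.

\section{\textsc{Gauges and Trees}}\label{S:gauge}

The letter $C$ stands for a finite constant that may change from line to line. We
put $I^{(r)}:=I+[-r,r]$ and
\[
 k_r(x):=\frac1r\int_{x-r}^{x+r}\rho(x,u)^2\dd u .
\]

\begin{lemma}\label{L:basic}
\begin{enumerate}
\item[(i)] We have $h(I)\le|I|\sup_{I\times I}\rho$, and
 $h(I')\le(|I'|/|I|)^{1/2}h(I)$ for $I'\subset I$.
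\item[(ii)] We have $|I|\omega_I(r)^2>r^2$ for $0<r<h(I)$, and
 $|I|\omega_I(r)^2\le4r^2$ for $r>h(I)$.
\item[(iii)] For $|x-y|\le r$ we have $\rho(x,y)^2\le2k_r(x)+2k_r(y)$. Moreover,
 $\omega_I(r)^2\le4\int_Ik_r\le8\,\omega_{I^{(r)}}(r)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\omega_I(r)$ increases with $I$ and $r$, and
$\omega_I^2\le|I|\sup\rho^2$. Part (ii) follows from the definition and from
$\omega_I(mr)\le m\,\omega_I(r)$, $m\in\mathbb N$. For (iii), average
$\rho(x,y)^2\le2\rho(x,u)^2+2\rho(y,u)^2$ over the $u$ within distance $r$ of both
points. The remaining bounds follow by integration.
\end{proof}

By (i), whether a compactly supported $\mu$ has finite energy depends only on the
short intervals in \eqref{energy}. Restricting $\mu$ lowers its energy. So a
transient gauge admits a probability measure of finite energy carried by an
arbitrarily short dyadic interval $J_0$, and then $h(3J_0)>0$.

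For $0<r<h(3J_0)$, let $\cJ(r)$ be the family of maximal dyadic $J\subset J_0$ with
$h(3J)\le r$. By (i) this is a finite partition of $J_0$. The tripled parent of $J$
lies in $7J$, so
\begin{equation}\label{stop}
 h(3J)\le r<h(7J),\qquad J\in\cJ(r).
\end{equation}

\begin{lemma}\label{L:select}
Given $L\ge1$, there is a map $J\mapsto J'$ of $\cJ(r)$ onto a subfamily whose
dilations $LJ'$ are disjoint, such that $LJ'\subset3LJ$ and
$\sum_{J\mapsto J'}|J|^{-1}\le(4L+4)|J'|^{-1}$ for every $J'$.
\end{lemma}

\begin{proof}
Pick a shortest remaining interval $J'$. Assign to it every remaining $J$ for which
$LJ$ meets $LJ'$, discard these, and repeat. At most $2L+2$ intervals of each length
$2^m|J'|$, $m\ge0$, are assigned to $J'$.
\end{proof}

\begin{proposition}\label{P:rec}
\begin{enumerate}
\item[(a)] If $\int_{0+}\omega_I(r)^{-2}\dd r=\infty$ for every bounded $I$, then
 $\rho$ is recurrent.
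\item[(b)] Let $\theta$ be an increasing, locally bi-Lipschitz bijection of $\R$. Let
 $\tilde\rho$ be a gauge with
 $\tilde\rho(\theta x,\theta y)\le C(\rho(x,y)+|x-y|)$ on bounded sets. If $\rho$ is
 recurrent, so is $\tilde\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that $\mu$ is a probability measure of finite energy on $J_0$, and put
$I=(7J_0)^{(1)}$. Let $r<1\wedge h(3J_0)$. By \eqref{stop} and Lemma \ref{L:basic}
we have $r^2/|J|\le28\int_{7J}k_r$ for $J\in\cJ(r)$. Lemma \ref{L:select} with $L=7$
gives $\sum_{\cJ(r)}r^2/|J|\le C\omega_I(r)^2$. By the Cauchy--Schwarz inequality,
\[
 \omega_I(r)^{-2}\le Cr^{-2}\sum_{J:\,h(3J)\le r}\mu(J)^2|J| .
\]
The integral of the right side over $r>0$ is at most $C\cE(\mu)$, a contradiction.

(b) Let $\tilde\mu$ have compact support and finite $\tilde\rho$-energy, and let
$\mu$ be its image under $\theta^{-1}$. Fix a small $\varepsilon=2^{-m}$. For $J$
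with $\mu(J)>0$, consider the boundedly many dyadic $\tilde J$ of length
$\varepsilon|J|$ that meet $\theta(J)$. They satisfy $3\tilde J\subset\theta(2J)$. For
$h(3J)<r\le\varepsilon|J|$, Lemma \ref{L:basic} and a change of variables give
\[
 \tilde\omega_{3\tilde J}(r)^2\le C\int_{2J}k_{Cr}+Cr^2|J|\le Cr^2/|J|\le r^2/|3\tilde J| ,
\]
once $\varepsilon$ is small. Hence $\tilde h(3\tilde J)\le h(3J)$ if
$h(3J)<\varepsilon|J|$. Otherwise $\tilde h(3\tilde J)\le C|\tilde J|\le Ch(3J)$. So
$\mu(J)^2/c(3J)\le C\sum_{\tilde J}\tilde\mu(\tilde J)^2/\tilde c(3\tilde J)$. Each
$\tilde J$ is used at most twice, so $\cE(\mu)<\infty$ and $\mu=0$.
\end{proof}

If $\rho^2\le C|\varphi(x)-\varphi(y)|$ locally, with $\varphi$ increasing, then
$\omega_I(r)^2\le Cr$. Thus the gauge $|f(x)-f(y)|$ of Theorem \ref{old} is
recurrent. So are the gauges of \textsc{Le Gall} and of \textsc{Yamada \& Watanabe}.

\section{\textsc{Analysis}}\label{S:analysis}

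Fix $n\ge1$. Let $X(\cdot)$, $Y(\cdot)$ be continuous semimartingales with values in
$[-n,n]$, which start at $y_0$ and have the same finite variation part $A(\cdot)$.
Suppose that their matrix of covariations has a density $(\alpha_{ij})$ with respect
to a continuous increasing process $\tau(\cdot)$, and that
$\E[\tau(\infty)+\breve A(\infty)]<\infty$. Put $\Delta:=(\det\alpha)^{1/2}$. We call
the pair \emph{admissible} if
\begin{equation}\label{adm}
 \frac1C\le\alpha_{11},\alpha_{22}\le C,\qquad
 \Big|\frac{\alpha_{11}}{g(X)}-\frac{\alpha_{12}}{g(Y)}\Big|
 +\Big|\frac{\alpha_{12}}{g(X)}-\frac{\alpha_{22}}{g(Y)}\Big|\le C\Delta .
\end{equation}
The basic example, after stopping, is
\begin{equation}\label{basic}
 \dd X=\phi\dd M+g(X)\dd N+\dd A,\qquad \dd Y=\psi\dd M+g(Y)\dd N+\dd A
\end{equation}
with bounded $\phi,\psi$ and $\tau=\q N$. Indeed, put $\beta=\phi/g(X)-\psi/g(Y)$. By
\eqref{dom} the two differences in \eqref{adm} are $q\phi\beta$ and $q\psi\beta$,
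whereas $\Delta=\sqrt q\,g(X)g(Y)|\beta|$.

For an admissible pair we introduce
\[
 D:=X-Y,\qquad Z:=(X,D),\qquad \delta:=\E|D(\infty)|,\qquad
 G(x):=\int_0^x\frac{\dd u}{g(u)} .
\]
Points of the plane are written $(x,z)$, with $y:=x-z$. The letter $R$ denotes both
the function $G(x)-G(y)$ and the process $G(X)-G(Y)$. Let $K$ bound $g$ and $1/g$ on
$[-n-3,n+3]$; then $1/K\le R/D\le K$ whenever $D\ne0$.

\subsection{\textsc{Winding Numbers}}

We write $U\wedge V=U_1V_2-U_2V_1$ and $\curl V=\partial_1V_2-\partial_2V_1$. For
inequalities like the next one, see \cite{Se,GRS}; we include a proof.

\begin{lemma}\label{L:det}
If $U,V\in C_c^\infty(\R^2;\R^2)$ satisfy $U_1\ge0$ and $V_2\ge0$, then
$\int U\wedge V\le2\|\dv U\|_1\|\dv V\|_1$.
\end{lemma}

\begin{proof}
Write $V=\nabla a_V+(-\partial_2b_V,\partial_1b_V)$, where $a_V,b_V$ are the
convolutions of $\dv V$, $\curl V$ with $(2\pi)^{-1}\log|\cdot|$. Do the same for $U$.
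At infinity these potentials and their gradients decay with orders one and two,
respectively. Integration by parts gives
$\int U\wedge V=\int b_U\dv V-\int b_V\dv U$.

Let $\vartheta\in(-\pi,\pi)$ be the polar angle about a point $p$, and $\mathcal H$
the horizontal half-line to the left of $p$. Two integrations by parts give
\[
 b_V(p)=-\frac1{2\pi}\int_{\R^2\setminus\mathcal H}\nabla\vartheta\cdot V
 =\frac1{2\pi}\int\vartheta\dv V+\int_{\mathcal H}V_2 .
\]
The last term lies between zero and the flux of $V$ through the whole horizontal
line, which is at most $\frac12\|\dv V\|_1$. Hence $|b_V|\le\|\dv V\|_1$. A vertical
half-line gives $|b_U|\le\|\dv U\|_1$.
\end{proof}

We define a symmetric matrix of measures $T$, and a vector measure $\nu$, by
\begin{gather*}
 \int v\dd T_{ij}=\frac12\,\E\int_0^\infty v(Z)\dd\q{Z_i,Z_j},\qquad
 \int v\dd\nu_2=\E\int_{D(\infty)}^0v\big(X(\infty),z\big)\dd z,\\
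 \int v\dd\nu_1=\E\int_0^\infty v(Z)\dd A+\E\int_{X(\infty)}^{y_0}v(x,0)\dd x .
\end{gather*}
Thus $\nu$ records the drift, together with two segments that close the path of $Z$
into a loop. We have $\|\nu_1\|\le2n+\E\breve A(\infty)$ and $\|\nu_2\|\le\delta$. The
function $P$ below plays the role of the mean winding number of this loop.

\begin{proposition}\label{P:wind}
There are $P,F\in L^2(\R^2)$, vanishing off $\{|x|\le n,|y|\le n\}$, such that
\begin{equation}\label{wind}
 \sum_{i,j}\int\partial_jW_i\dd T_{ij}+\int W\cdot\dd\nu=\int P\curl W,
 \qquad W\in C^1(\R^2;\R^2),
\end{equation}
and, for all Borel $v\ge0$,
\begin{equation}\label{F}
 |P|\le F,\qquad \E\int_0^\infty v(Z)\,\Delta\dd\tau\le\int vF,\qquad
 \|F\|_2^2\le C\|\nu_1\|\,\delta .
\end{equation}
\end{proposition}

\begin{proof}
By It\^o's formula, the left side of \eqref{wind} vanishes when $W$ is a smooth
gradient. So the distribution $\nu-\dv T$ has zero divergence. It therefore equals
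$(\partial_2P,-\partial_1P)$ for a distribution $P$ with the stated support. In other
words,
\begin{equation}\label{UV}
 U:=(T_{11},T_{12}+P),\quad V:=(T_{12}-P,T_{22})\quad\text{satisfy}\quad
 \dv U=\nu_1,\quad\dv V=\nu_2 .
\end{equation}
Mollify with a nonnegative kernel, and apply Lemma \ref{L:det}:
\[
 \int\big(\det T^\varepsilon+(P^\varepsilon)^2\big)\le2\|\nu_1\|\,\delta .
\]
Since $\det T^\varepsilon\ge0$, we obtain $P\in L^2$, and \eqref{wind} follows.

Let $m$ be the measure $v\mapsto\E\int v(Z)\Delta\dd\tau$. The function $\sqrt{\det}$ is
concave and positively homogeneous on nonnegative $2\times2$ matrices, and the map
$(X,Y)\mapsto Z$ has determinant $-1$. Jensen's inequality gives
$m^\varepsilon\le2\sqrt{\det T^\varepsilon}$. So $m$ has a density in $L^2$, and we take
$F=|P|+m$.
\end{proof}

\subsection{\textsc{Local Times in Bands}}

For $\chi\ge0$, let $\Lambda^X_\chi$ be the density of the measure
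$u\mapsto\E\int u(X)\chi(R)\dd\q X$. Define $\Lambda^Y_\chi$ in the same way from $Y$.
By the \textsc{Tanaka} formula,
\begin{equation}\label{total}
 \Lambda_1^X,\ \Lambda_1^Y\le2n+\E\breve A(\infty).
\end{equation}

\begin{proposition}\label{P:band}
Let $\chi\ge0$ belong to $H^1_{\rm loc}(\R)$. Then $\Lambda_\chi^X$ has a
right-continuous version, whose variation on any open interval $I$ is at most
\[
 C\int_{\{x\in I\}}|\chi'(R)|\,F+C\int_{\{x\in I\}}\chi(R)\dd|\nu| .
\]
The same holds for $\Lambda_\chi^Y$, with $\{y\in I\}$ in place of $\{x\in I\}$.
\end{proposition}

\begin{proof}
Let $\chi$ be smooth and $u\in C_c^1(I)$. We apply \eqref{wind} to
$W=u(x)\chi(R)\,(1,0)$ and obtain
\[
 \int u'\Lambda_\chi^X
 +\E\int u(X)\chi'(R)\Big(\frac{\alpha_{11}}{g(X)}-\frac{\alpha_{12}}{g(Y)}\Big)\dd\tau
 +2\int u\chi(R)\dd\nu_1=-2\int\frac{Pu\chi'(R)}{g(y)} .
\]
To justify this, mollify $G$ first. Its derivative converges boundedly and almost
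everywhere, and the occupation measures of $X$ and $Y$ with respect to $\tau$ are
absolutely continuous. Now \eqref{adm} and \eqref{F} bound $|\int u'\Lambda_\chi^X|$ as
required. For $Y$ we use $W=u(y)\chi(R)\,(1,-1)$, whose curl is $-u(y)\chi'(R)/g(x)$.

A general $\chi$ is approximated in $H^1_{\rm loc}$. The bound passes to the limit,
because $F\in L^2$ and $(x,z)\mapsto(x,R)$ is locally bi-Lipschitz.
\end{proof}

We always use these right-continuous versions.

\section{\textsc{Strength}}\label{S:strength}

\begin{theorem}\label{T:main}
If $f$ and $g$ obey a recurrent gauge, then pathwise uniqueness holds for \eqref{eq},
for every $y_0$ and all $M(\cdot)$, $N(\cdot)$, $A(\cdot)$ as in the Introduction.
\end{theorem}

\begin{proof}
Let $X,Y$ be two solutions and $n>|y_0|$. Stop them when one of $|X|$, $|Y|$, $\q N$,
$\breve A$ reaches $n$. They form an admissible pair by \eqref{basic}, and $D$ is a
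bounded martingale. Put $L^D:=D^+-\int\I_{\{D>0\}}\dd D$, and define $\mu$ by
$\int u\dd\mu=\E\int u(X)\dd L^D$. Its mass is $\E D^+(\infty)=\delta/2$.

We shall prove $\cE(\mu)<\infty$. Recurrence then gives $\delta=0$, so $D\equiv0$; and
$n$ is arbitrary.

\smallskip\noindent$\bullet$ \emph{Blocks.}
Consider only the $J$ that meet $[-n,n]$. For $0<\varepsilon<1$ put
$h_J:=\varkappa\,(h(3J)+\varepsilon|J|)$. Here $\varkappa\in(0,1)$ is chosen,
independently of $\varepsilon$ and $J$, so that $h_J\le|J|/8$. No constant below depends
on $\varepsilon$. Let $J^*$ be the interior of $\frac52J$. Lemma \ref{L:basic} gives
\begin{equation}\label{kJ}
 \int_{J^*}k_{h_J}\le2\,\omega_{3J}(h_J/\varkappa)^2\le Ch_J^2/|J| .
\end{equation}
A point $x$ lies in at most three intervals $J^*$ of each length. If it lies in
$J_1^*\cap J_2^*$ and $|J_2|\le|J_1|/16$, then $3J_2\subset3J_1$, and so
$h_{J_2}\le h_{J_1}/4$. Comparison with twelve geometric series yields
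\begin{equation}\label{overlap}
 \sum_{J:\ x\in J^*,\ h_J\ge r}(r/h_J)^{1/4}\le C,\qquad x\in\R,\ r>0 .
\end{equation}
Let $e_J(x,z):=(R/h_J)^{1/4}$ if $0<R\le2Kh_J$ and one of $x,y$ lies in $J^*$, and
$e_J:=0$ otherwise. Then $\sum_Je_J\le C$. Therefore the numbers
\[
 a_J:=\E\,e_J(Z(\infty))+\E\int e_J(Z)\dd\breve A+\int e_J\dd|\nu|,\qquad
 b_J:=\int e_JF^2
\]
satisfy $\sum_J(a_J+b_J)\le C$.

Let $\chi(s)=s^{3/4}$ on $[0,K]$, let $\chi$ decrease linearly to zero on $[K,2K]$, and
let it vanish elsewhere. Put
$\Lambda_J:=\Lambda^X_{\chi(\cdot/h_J)}+\Lambda^Y_{\chi(\cdot/h_J)}$. From
\eqref{overlap} and \eqref{total},
\begin{equation}\label{sumL}
 \sum_J\I_J(x)\Lambda_J(x)\le C .
\end{equation}
This holds for almost every $x$, and then for every $x$, since the finite partial sums
are right-continuous.

\smallskip\noindent$\bullet$ \emph{One block.}
Fix $J$, and write $\ell=|J|$, $h=h_J$. Take a smooth $0\le\zeta\le1$ supported in $2J$,
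with $\zeta=1$ on $J$, $|\zeta'|\le C/\ell$ and $|\zeta''|\le C/\ell^2$. Take a function
$\varphi$, smooth on $(0,\infty)$, that vanishes off $(0,1)$ and equals $u+u^{5/4}$ on
$[0,1/2]$. Put $\Phi(x,z)=\zeta(x)^2h\,\varphi(z/h)$. The It\^o--Tanaka formula gives
\[
 \E\Phi(Z(\infty))=\int\zeta^2\dd\mu+\E\int\Phi_x\dd A
 +\frac12\E\int\I_{\{D>0\}}\big(\Phi_{xx}\dd\q X+2\Phi_{xz}\dd\q{X,D}+\Phi_{zz}\dd\q D\big).
\]
For $u=z/h\in(0,1)$ we have $|\Phi|+\ell|\Phi_x|+\ell^2|\Phi_{xx}|\le Chu$, as well as
\[
 |\Phi_{xz}|\le C\zeta/\ell,\qquad
 \Phi_{zz}\ge\frac{\zeta^2}h\Big(\frac5{16}u^{-3/4}-Cu^{3/4}\Big).
\]
The positive part of this last bound absorbs the cross term, because
\[
 2|\Phi_{xz}|\,|\mathrm d\q{X,D}|\le\frac{5\zeta^2}{16h}u^{-3/4}\dd\q D
 +\frac{Ch}{\ell^2}u^{3/4}\dd\q X .
\]
We arrive at
\[
 \mu(J)\le C\,\E\int\I_{\{X\in2J,\ 0<D<h\}}\Big(\frac Dh\Big)^{3/4}
 \Big(\frac{\dd\q D}h+\frac h{\ell^2}\dd\q X\Big)+\frac{Ch}\ell\,a_J .
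\]
On the event in the integral, both $X$ and $Y$ lie in $J^*$. There \eqref{obey} and
Lemma \ref{L:basic}(iii) give $\dd\q D\le Ck_h(X)\dd\q X+Ck_h(Y)\dd\q Y$. By \eqref{kJ},
\begin{equation}\label{one}
 (\ell/h)\,\mu(J)\le C\sup_{J^*}\Lambda_J+Ca_J .
\end{equation}

\noindent$\bullet$ \emph{Summation.}
Since $|\chi'(s)|\le Cs^{-1/4}$, Proposition \ref{P:band} and the Cauchy--Schwarz
inequality bound the oscillation of $\Lambda_J$ on $J^*$ by
\[
 \frac Ch\Big(\int_{\{e_J>0\}}(R/h)^{-3/4}\Big)^{1/2}b_J^{1/2}+Ca_J
 \le C(\ell b_J/h)^{1/2}+Ca_J .
\]
At this cost we may replace $\sup_{J^*}\Lambda_J$ by $\inf_J\Lambda_J$ in \eqref{one}.
Multiply by $\mu(J)$, and absorb the square-root term into the left side:
\[
 \frac{|J|}{h_J}\,\mu(J)^2\le C\int_J\Lambda_J\dd\mu+Cb_J+C\mu(\R)\,a_J .
\]
By \eqref{sumL}, the sum of the right side over $J$ is bounded uniformly in
$\varepsilon$. Letting $\varepsilon\downarrow0$ gives $\cE(\mu)<\infty$.
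\end{proof}

\section{\textsc{Weakness}}\label{S:weak}

\begin{theorem}\label{T:gauge}
Let $\rho$ be a monotone gauge. Pathwise uniqueness holds for all equations \eqref{eq}
whose coefficients obey $\rho$ if, and only if, $\rho$ is recurrent. If $\rho$ is
transient, it fails for an equation with $g\equiv1$, $A\equiv0$, independent Brownian
motions $M,N$, and a bounded random $f$.
\end{theorem}

For nonrandom, time-independent $\sigma=(f,g)$ we use the gauge
$\rho(x,y)=|\sigma(x)-\sigma(y)|$. We call $\sigma$ \emph{regular} if, for every bounded
interval $I_0$, there is a function $\eta$ with $\eta(0+)=0$ such that
\begin{equation}\label{reg}
 \int_Ik_{\varepsilon r}\le\eta(\varepsilon)\int_Ik_r\qquad
 \text{for all intervals }I\subset I_0,\quad0<r<h(I)\wedge1,\quad0<\varepsilon<1 .
\end{equation}
This says that the oscillation seen at scale $r$ does not come from much finer scales.
It does not require continuity. With a planar Brownian motion $B=(B_1,B_2)$, consider
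\begin{equation}\label{BM}
 \dd Y(t)=f\big(Y(t)\big)\dd B_1(t)+g\big(Y(t)\big)\dd B_2(t),\qquad Y(0)=y_0 .
\end{equation}
This equation has a weak solution: solve $\dd Y=|\sigma(Y)|\dd\beta$ by a time change,
and obtain $B$ by rotating the increments of $\beta$ and of an independent Brownian
motion. By \cite{YW}, pathwise uniqueness for \eqref{BM} thus implies strong existence.

\begin{theorem}\label{T:reg}
For regular $\sigma$ the following are equivalent:
\begin{enumerate}
\item[(i)] the gauge $|\sigma(x)-\sigma(y)|$ is recurrent;
\item[(ii)] pathwise uniqueness holds for \eqref{eq}, for all drivers and all $y_0$;
\item[(iii)] the equation \eqref{BM} has a strong solution for some $y_0$.
\end{enumerate}
\end{theorem}

In view of Theorem \ref{T:main}, it remains to prove the last assertion of Theorem
\ref{T:gauge}, and that (iii) implies (i). We treat these together.

\subsection{\textsc{Two Approximating Families}}\label{SS:fam}

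Both families are indexed by $\gamma\in[1/2,1)$.

\smallskip\noindent{\bf (I)} Let $\rho$ be monotone and $g\equiv1$. For $x\ne y$, let
$\kappa(x,y)^2$ be the average of $\rho(u,v)^2$ over all $u,v$ between $x$ and $y$; put
$\kappa(x,x)=0$. Then $\kappa\le\rho$, and $\kappa$ is continuous off the diagonal.
Equations with bounded, measurable, uniformly elliptic coefficients have weak solutions
\cite[Theorem 2.6.1]{Kr}. So we can solve
\[
 Y=y_0+B_2,\qquad X=Y+D,\qquad
 \dd D=\big(\kappa(X,Y)^2\wedge1+(1-\gamma)\big)^{1/2}\dd B_1,\quad D(0)=0 .
\]
The laws of $(Y,D,\q D)$ are tight. In any limit as $\gamma\uparrow1$, the process $Y$ is
a Brownian motion and $D$ is a martingale orthogonal to it. Skorokhod's representation
and Fatou's lemma give $\dd\q D\le(\kappa(X,Y)^2\wedge1+\I_{\{D=0\}})\dd t$ in the limit.
Moreover, $\q D$ does not charge $\{D=0\}$. On an extension of the space we thus have
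$D=\int\phi\dd B_1$, with $B_1$ a Brownian motion independent of $Y$, and with a
predictable $0\le\phi\le\rho(X,Y)\wedge1$.

The coefficient $f(t,x):=\phi(t)\wedge\rho(x,Y(t))$ obeys $\rho$. Both $X$ and $Y$ solve
\eqref{eq} with this $f$, with $M=B_1$ and $N=Y-y_0$. So the last assertion of Theorem
\ref{T:gauge} holds, unless
\begin{equation}\label{conv}
 D\to0\ \text{ locally uniformly in probability, as }\gamma\uparrow1 .
\end{equation}

\noindent{\bf (II)} Let $X=\mathfrak X(B)$ be a strong solution of \eqref{BM}. With an
independent copy $B'$ of $B$, put $Y=\mathfrak X(\gamma B+\sqrt{1-\gamma^2}\,B')$. The
argument of $\mathfrak X$ has Wiener law and tends to $B$, so Lusin's theorem gives
\eqref{conv}. Here $\alpha_{12}=\gamma\,\sigma(X)\cdot\sigma(Y)$ and
\[
 \Delta^2=\big(\sigma(X)\wedge\sigma(Y)\big)^2+(1-\gamma^2)\big(\sigma(X)\cdot\sigma(Y)\big)^2 .
\]
Compared with \eqref{basic}, the differences in \eqref{adm} change by at most
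$C(1-\gamma)|\sigma(X)\cdot\sigma(Y)|\le C\Delta$.

\smallskip
Both theorems therefore follow from the next statement.

\begin{proposition}\label{P:conv}
Suppose that \eqref{conv} holds for family {\rm(I)}, or for family {\rm(II)} with a
regular $\sigma$. Then $\rho$ is recurrent.
\end{proposition}

Fix $n\ge8\vee4|y_0|$, and stop when $X$ or $Y$ leaves $(-n,n)$. The stopping times have
bounded expectations, so \eqref{conv} implies $\delta\to0$; we assume $\delta\le1$. The
stopped pairs are admissible uniformly in $\gamma$, with $A\equiv0$ and with $\tau$ the
stopped time. They satisfy
\begin{equation}\label{low}
 \rho(X,Y)^2\dd\tau\le C\dd\q D\ \text{ in (II)},\qquad
 \kappa(X,Y)^2\dd\tau\le C\dd\q D\ \text{ in (I)},\qquad\|F\|_2^2\le C\delta .
\end{equation}
Constants do not depend on $\gamma$, unless written $C_\gamma$. Since
$\Delta\ge1/C_\gamma$, the occupation measure of $Z$ has a density bounded by
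$C_\gamma F$. Finally $|X(\infty)|\ge n-|D(\infty)|$, so
\begin{equation}\label{ge1}
 \Lambda_1^X(x)=\E|X(\infty)-x|-|y_0-x|\ge1,\qquad|x|\le n/4 .
\end{equation}

\subsection{\textsc{An Energy Estimate}}

Let $r_j=(1+\varepsilon)^{-j}$, $j\in\mathbb Z$. The number $\varepsilon\in(0,1]$ will be
fixed in Lemma \ref{L:low}, independently of $\gamma$. Let $\chi_j$ be the piecewise
linear function that equals one at $r_j$ and vanishes off $(r_{j+1},r_{j-1})$. Let
$\Lambda_j$ be the sum of the four \emph{components} $\Lambda^X_{\chi_j(\pm\,\cdot)}$,
$\Lambda^Y_{\chi_j(\pm\,\cdot)}$. It vanishes for all sufficiently negative $j$.

Write $F_j$ for the $L^2$ norm of $F$ on $\{r_{j+1}\le|R|\le r_{j-1}\}$. By Proposition
\ref{P:band}, the sum of the variation measures of the components is at most
$\lambda_j(x)\dd x$ plus a measure of mass $v_j$, where
$r_j\|\lambda_j\|_2^2\le CF_j^2$. As $\nu_1$ is now carried by $\{z=0\}$, we have
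\begin{equation}\label{lam}
 \sum_jr_j\|\lambda_j\|_2^2+\sum_jv_j\le C\delta .
\end{equation}
Put $V_j(I):=\int_I\lambda_j+v_j$. Let $Q_j$ be the density of the measure
$u\mapsto r_j^{-1}\E\int u(X)\chi_j(|R|)\dd\q D$, and put $S_j:=\int\Lambda_jQ_j\dd x$.

\begin{lemma}\label{L:S}
We have $S:=\sum_jS_j\le C\delta$.
\end{lemma}

\begin{proof}
The sum is finite, because $Q_j\le C\Lambda_j/r_j$ and
$\|\Lambda_j\|_2^2\le C_\gamma r_jF_j^2$.

Take a smooth decreasing $\varphi$ on $[0,\infty)$, equal to one near zero and to zero
near infinity, with $\varphi'<0$ on $[1/(2K),2K]$. Put $\varphi_j=\varphi(\cdot/r_j)$. Let
$\pi_j$ be the absolutely continuous measure
$u\mapsto-\frac12\E\int u(X)\varphi_j'(|D|)\dd\q D$. Then $Q_j\dd x\le C\pi_j$. By the
occupation and \textsc{Tanaka} formulas, $\pi_j$ has mass
$-\int\varphi_j'(z)\,\E(|D(\infty)|-z)^+\dd z\le\delta$.

For $j\le k$, apply \eqref{wind} to $W=\big(0,\,u(x)\sgn(z)(\varphi_j-\varphi_k)(|z|)\big)$.
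The result is
\begin{equation}\label{flux}
 \int u\dd(\pi_j-\pi_k+\pi_{jk})=\int u'\psi\dd x,\qquad
 \psi(x)=\int(T_{12}-P)\sgn(z)(\varphi_j-\varphi_k)(|z|)\dd z .
\end{equation}
Here $\pi_{jk}$ comes from $\nu_2$, and is a nonnegative measure of mass at most $\delta$.
The function $\psi$ has compact support and, by \eqref{flux}, variation at most
$3\delta$. So $|\psi|\le3\delta$. The Kunita--Watanabe inequality gives also
\[
 |\psi(x)|\le p_j(x):=\sum_{i:\ r_i\le Cr_j}
 \Big(\big(r_i\Lambda_i(x)Q_i(x)\big)^{1/2}+\int\chi_i(|R|)\,|P|\dd z\Big).
\]
The $i$-th term has $L^2$ norm at most $C\sqrt{r_i}\,(\sqrt{S_i}+F_i)$. By Young's
convolution inequality, $\sum_j\|p_j\|_2^2/r_j\le C(S+\delta)$.

Now let $u$ run through mollifications of $\Lambda_j$ in \eqref{flux}. We get
\[
 \int\Lambda_j\dd\pi_j\le\int\Lambda_j\dd\pi_k+\|p_j\|_2\|\lambda_j\|_2+3\delta v_j .
\]
Sum over $j\le k$, use \eqref{total} and \eqref{lam}, and let $k\to\infty$. This yields
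$S\le C\delta+C\sqrt{\delta(S+\delta)}$, and the claim follows.
\end{proof}

\subsection{\textsc{Rough Intervals}}

The next lemma is the only place where regularity is used.

\begin{lemma}\label{L:low}
One can fix $\varepsilon$, and constants $H,L\ge1$, so that every sufficiently short
interval $I\subset[-n,n]$ with $h(I)>Hr_j$ satisfies
\begin{equation}\label{rough}
 \sup_{LI}\Lambda_j\le C\Big(\frac{|I|}{r_j}\int_{LI}\Lambda_jQ_j\Big)^{1/2}+CV_j(LI).
\end{equation}
\end{lemma}

\begin{proof}
Write $r=r_j$. Let $\Lambda^*$ be the sum of the suprema of the four components over
$LI$, and $\Lambda_*$ the sum of their infima. If $\Lambda^*\le2V_j(LI)$ there is nothing
to prove, so we assume $\Lambda_*\ge\Lambda^*/2$. It suffices to show that
\begin{equation}\label{goal}
 \Lambda^*\int_Ik_s\le Cr\int_{LI}Q_j
\end{equation}
for some $s<h(I)$ comparable to $r$. Indeed, $\int_Ik_s\ge s^2/(4|I|)$ by Lemma
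\ref{L:basic}, and \eqref{rough} follows upon multiplying \eqref{goal} by $\Lambda_*$.
Below we write the pointwise bounds for $R>0$. For $R<0$, interchange $X$ and $Y$.

\smallskip\noindent$\bullet$ \emph{Family {\rm(I)}.} Take $\varepsilon=H=1$ and $s=r/8$.
Choose $L$ so that $I^{(3r)}\subset LI$, which is possible since $r<h(I)\le C|I|$. If
$\chi_j(R)>0$, then $r/2\le D\le2r$, and so
\[
 32\,r\,\kappa(X,Y)^2\ge\max\Big(\int_{Y+s}^{Y+2s}k_s,\ \int_{X-2s}^{X-s}k_s\Big).
\]
Integrate these two bounds against $\chi_j(R)\dd\tau$, on $\{Y\in I^{(r)}\}$ and on
$\{X\in I^{(r)}\}$ respectively. With \eqref{low}, this gives \eqref{goal}.

\smallskip\noindent$\bullet$ \emph{Family {\rm(II)}.} Take $s=Hr$. Until $H$ and
$\varepsilon$ are chosen, constants $C$ do not depend on them. Put $I_i:=I^{(4iK^2s)}$.
Let $i$ be the first even integer $i\ge0$ with
\begin{equation}\label{double}
 \int_{I_{i+2}}k_s\le2\int_{I_i}k_s .
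\end{equation}
Put $p=|I|/s$, so that $p\ge1/C$. If \eqref{double} fails at all even indices below
$2m$, and $I_{2m}\subset[-n-1,n+1]$, then $2^ms^2/(4|I|)\le C(|I|+ms)$. That is,
$2^m\le Cp(p+m)$, which forces $m\le Cp$. So for short $I$ we have $I_{i+2}\subset LI$,
with a constant $L$.

Let $\Gamma_ux:=G^{-1}(G(x)+u)$ for small $u$. These maps are uniformly bi-Lipschitz, and
$|\Gamma_ux-x|\le K|u|$. Put $b(x):=\rho(x,\Gamma_rx)^2$. Each point within distance $s$
of $x$ lies within distance $Kr$ of some $\Gamma_{mr}x$ with integer $|m|\le KH$. Hence
\[
 k_s(x)\le\frac CH\sum_{|m|\le KH}\Big(\rho(x,\Gamma_{mr}x)^2+k_{Kr}(\Gamma_{mr}x)\Big).
\]
Integrate over $I_i$, and use the triangle inequality along the orbit:
\[
 \int_{I_i}k_s\le CH^2\int_{I_{i+1}}b+C\int_{I_{i+1}}k_{Kr}.
\]
By \eqref{reg} and \eqref{double}, the last term is at most $C\eta(K/H)\int_{I_i}k_s$. We
fix $H$ so large that it can be absorbed. Thus
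\begin{equation}\label{b}
 \int_{I_i}k_s\le CH^2\int_{I_{i+1}}b .
\end{equation}
If $\chi_j(R)>0$, then $|X-\Gamma_rY|$ and $|Y-\Gamma_{-r}X|$ are at most
$r':=K\varepsilon r$. Lemma \ref{L:basic}(iii) gives
\begin{align*}
 b(Y)&\le2\rho(X,Y)^2+4k_{r'}(X)+4k_{r'}(\Gamma_rY),\\
 b(\Gamma_{-r}X)&\le2\rho(X,Y)^2+4k_{r'}(Y)+4k_{r'}(\Gamma_{-r}X).
\end{align*}
Integrate these against $\chi_j(R)\dd\tau$, on $\{Y\in I_{i+1}\}$ and on
$\{\Gamma_{-r}X\in I_{i+1}\}$ respectively. All the points involved lie in $I_{i+2}$. With
\eqref{low} we obtain
\[
 \Lambda_*\int_{I_{i+1}}b\le Cr\int_{LI}Q_j+C\Lambda^*\int_{I_{i+2}}k_{r'} .
\]
The last integral is at most $2\eta(K\varepsilon/H)\int_{I_i}k_s$. In view of \eqref{b}, we
can fix $\varepsilon$ so small that this term is absorbed, and \eqref{goal} follows.
\end{proof}

\subsection{\textsc{Proof of Proposition \ref{P:conv}}}

Suppose that $\rho$ is transient. Take $n$ so large that some nonzero measure of finite
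energy has compact support in $(-n/4,n/4)$. Restrict and normalize it, to get a
probability measure $\mu$ on a dyadic $J_0\subset(-n/4,n/4)$. We take $J_0$ so short that
Lemma \ref{L:low} applies to all subintervals of $7J_0$.

\smallskip\noindent$\bullet$ \emph{A lower bound.} Fix $x\in J_0$, and put
$I=(x-r_k,x+r_k)$. The function $\sum_{j\le k}\chi_j(|\cdot|)$ equals one off
$(-r_k,r_k)$, vanishes at zero, and has Lipschitz constant $C/r_k$. By Proposition
\ref{P:band}, the oscillation of $\sum_{j\le k}\Lambda_j$ on $I$ is at most
$C\|F\|_2+C\delta$. For large $k$, its average over $I$ is at least
$1-C_\gamma\|F\I_{\{|R|\le r_k\}}\|_2$, by \eqref{ge1} and the bound on the occupation
density. Letting $k\to\infty$,
\begin{equation}\label{lower}
 \sum_j\Lambda_j(x)\ge1-C\sqrt\delta\qquad\text{for every }x\in J_0 .
\end{equation}

\noindent$\bullet$ \emph{An upper bound.} Only boundedly many $j$ have both
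$Hr_j\ge h(3J_0)$ and $\Lambda_j\not\equiv0$. For these,
$\sup\Lambda_j\le V_j(\R)\le C\sqrt\delta$.

For any other $j$, apply Lemma \ref{L:select} to $\cJ(Hr_j)$, with dilation factor $7L$. By
\eqref{stop}, the bound \eqref{rough} holds for $I=7J'$. Let $\mathcal M$ be the
Hardy--Littlewood maximal operator. Then
$V_j(21LJ)\le C|J|\inf_J\mathcal M\lambda_j+v_j$. Therefore
$\sup_J\Lambda_j\le C(v_j+w_{j,J})$, where
\[
 w_{j,J}:=\Big(\frac{|J'|}{r_j}\int_{7LJ'}\Lambda_jQ_j\Big)^{1/2}+|J|\inf_J\mathcal M\lambda_j .
\]
Lemma \ref{L:select} and the $L^2$ bound for $\mathcal M$ give
$\sum_Jr_jw_{j,J}^2/|J|\le C(S_j+r_j\|\lambda_j\|_2^2)$. By Lemma \ref{L:S} and
\eqref{lam}, the sum of these quantities over $j$ is at most $C\delta$. On the other hand,
\[
 \sum_j\sum_{J\in\cJ(Hr_j)}\frac{\mu(J)^2|J|}{r_j}
 \le\sum_J\mu(J)^2|J|\sum_{j:\ Hr_j\ge h(3J)}\frac1{r_j}\le C\cE(\mu).
\]
The Cauchy--Schwarz inequality now yields
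$\sum_j\int\Lambda_j\dd\mu\le C(1+\cE(\mu))^{1/2}\sqrt\delta$. As $\delta\to0$, this
contradicts \eqref{lower}. Proposition \ref{P:conv} is proved, and with it Theorems
\ref{T:gauge} and \ref{T:reg}.\qed

\section{\textsc{A Reduction to Brownian Drivers}}\label{S:reduction}

\begin{theorem}\label{T:transfer}
Let $f_0:\R\to\R$ be locally bounded and Borel. The following are equivalent:
\begin{enumerate}
\item[(i)] $\dd Y=f_0(Y)\dd B_1+\dd B_2$ has a strong solution for some initial point;
\item[(ii)] pathwise uniqueness holds for \eqref{eq} with $g\equiv1$, for all drivers, all
 $y_0$, and every $f$ that obeys the gauge $\rho(x,y)=|f_0(x)-f_0(y)|$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that (ii) implies (i). Assume (i). Stop two solutions of \eqref{eq} as in
section \ref{S:strength}. Their objects $T,P,F,\nu$ are carried by
$\mathcal R=[-n,n]\times[-2n,2n]$. Since $g\equiv1$, we have $\dd\q D=\Delta^2\dd\tau$ and
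$\Delta\le C\rho(X,Y)$. With \eqref{adm} and \eqref{F}, this gives
\begin{equation}\label{T12}
 |T_{12}|\le CF,\qquad T_{22}\le C\rho F .
\end{equation}
Let tildes refer to family (II) for $\sigma=(f_0,1)$, stopped at a level
$\tilde n>4n+4$. Here $\tilde\Delta\ge\rho$. So $|\tilde T_{12}|+\rho\tilde T_{11}\le C\tilde F$,
$\tilde T_{11}\in L^2$, and $\|\tilde F\|_2\to0$ as $\gamma\uparrow1$. Also $\tilde\nu_1$ is
carried by $\{z=0\}$, where it has a density $b(x)$ with $|b|\le1$.

Put $\Theta(x,z):=\int_{-\infty}^z\tilde T_{11}(x,u)\dd u$. By \eqref{UV},
$\partial_1\Theta=b\I_{\{z>0\}}-\tilde T_{12}-\tilde P$. The function
$\theta:=\Theta(\cdot,\infty)$ has derivative $b$, and $\theta\ge1/2$ on $[-n,n]$ by
\eqref{ge1}. So $\Psi:=\Theta/\theta$ lies in $H^1(\mathcal R)$, takes values in $[0,1]$,
and satisfies
\[
 \theta\,\partial_1\Psi=b\,(\I_{\{z>0\}}-\Psi)-\tilde T_{12}-\tilde P,\qquad
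 \theta\,\partial_2\Psi=\tilde T_{11}.
\]
Moreover
$\int_{\mathcal R}|\Psi-\I_{\{z>0\}}|\le\E\int|\tilde D|\dd\q{\tilde X}\to0$, by \eqref{conv}
and dominated convergence. Hence
\begin{equation}\label{Psi}
 \Psi-\I_{\{z>0\}},\quad\partial_1\Psi,\quad\rho\,\partial_2\Psi\ \longrightarrow\ 0
 \quad\text{in }L^2(\mathcal R).
\end{equation}
By approximation in $H^1(\mathcal R)$, there are smooth functions $\Psi$ satisfying
\eqref{Psi}. Insert $W=(0,\Psi)$ in \eqref{wind} for the original pair. By \eqref{T12} we
get $\int\Psi\dd\nu_2\to0$. But
\[
 \sup_{|x|\le n}\int_{-2n}^{2n}|\Psi-\I_{\{z>0\}}|\dd z
 \le C\int_{\mathcal R}\big(|\Psi-\I_{\{z>0\}}|+|\partial_1\Psi|\big)\to0,
\]
so $\int\Psi\dd\nu_2\to-\E D^+(\infty)$. Thus $D\equiv0$.
\end{proof}

\section{\textsc{Applications and Examples}}\label{S:ex}

In this section $\|x\|$ denotes the distance from $x$ to $\mathbb Z$.

\subsection{\textsc{Removable Sets}}

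A compact set $E$ has zero Riesz capacity of order $s$ if
$\iint|x-y|^{-s}\dd\mu\dd\mu=\infty$ for every probability measure $\mu$ on $E$.
Decomposition according to the size of $|x-y|$ shows that this integral is finite exactly
when $\sum_J\mu(J)^2|J|^{-s}$ is.

\begin{theorem}\label{T:riesz}
Let $0<\alpha<1/2$, and let $E\subset\R$ be compact. Pathwise uniqueness holds for
\eqref{eq}, for all drivers and all $\alpha$-H\"older $(f,g)$ that are locally Lipschitz
off $E$, if and only if $E$ has zero Riesz capacity of order $s=\alpha/(1-\alpha)$.
Otherwise there is such a pair with $g\equiv1$, and another with $f\equiv0$, for which
\eqref{BM} has no strong solution.
\end{theorem}

\begin{proof}
For such coefficients $\omega_I(r)^2\le C|I|r^{2\alpha}$, so $c(3J)\le C|J|^s$. Also
$c(3J)=0$ for all short $J$ near a point outside $E$. A measure of finite energy is thus
carried by $E$ and has finite Riesz energy. If the capacity vanishes, Theorem
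\ref{T:main} applies.

Conversely, let $\mu$ be a probability measure on $E$ with finite Riesz energy. Take a
large integer $b$, and put $r_j=b^{-j}$, $\ell_j=r_j^{1-\alpha}$. Let $U_j=\R$ for
$j\le j_0$. For $j>j_0$, let $U_j$ be the union of the cells $[kr_j,(k+1)r_j]$ at distance
at most $\ell_j$ from $E$. We take $j_0$ so large that
$\mathrm{dist}(U_{j+1},\R\setminus U_j)>r_{j-1}$ for $j>j_0$. The function
\[
 \psi(x):=\sum_{j\ge0}r_j^\alpha\,\|x/r_j\|\,\I_{U_j}(x)
\]
is bounded, $\alpha$-H\"older, and locally Lipschitz off $E$. On a cell of $U_j$, the $j$-th
term has standard deviation $r_j^\alpha/\sqrt{48}$. For large $b$ the sum of the other terms
oscillates there by less than $r_j^\alpha/100$. So, for the gauge $|\psi(x)-\psi(y)|$,
\begin{equation}\label{kpsi}
 k_{r_j}(x)\ge r_j^{2\alpha}/100,\qquad x\in U_j .
\end{equation}
To check \eqref{reg}, let $r_j\le r<r_{j-1}$. If $x\in U_j$, then \eqref{kpsi} and the
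H\"older bound give $k_{\varepsilon r}(x)\le C\varepsilon^{2\alpha}k_r(x)$. Otherwise, let
$m<j$ be the last index with $x\in U_m$. The interval $[x-r,x+r]$ misses $U_{m+2}$, so
$\psi$ has Lipschitz constant at most $Cr_m^{\alpha-1}$ there. This interval contains a
subinterval of $U_m$ of length $r/(2b)$ on which $\psi$ is linear, with slope at least
$r_m^{\alpha-1}/2$ in absolute value. Hence
$k_{\varepsilon r}(x)\le C\varepsilon^2k_r(x)$, and $\psi$ is regular.

Now let $J$ meet $E$, and let $j$ be the first index with $\ell_j\le|J|/1000$. By
\eqref{kpsi} and Lemma \ref{L:basic}(iii),
$|3J|\,\omega_{3J}(r_j)^2\ge3|J|\ell_jr_j^{2\alpha}/100>4r_j^2$. So $h(3J)\ge r_j$, and
$c(3J)\ge|J|^s/C$. Thus $\cE(\mu)<\infty$. We apply Theorem \ref{T:reg} to $(\psi,1)$ and to
$(0,1+\psi)$.
\end{proof}

\subsection{\textsc{Planar Rank-Based Diffusions}}

Fix $a_1,a_2,g_1,g_2\ge0$ with $a_1+a_2=1$, and put $\lambda=g_1+g_2$. Let $\Sigma(y)$ be a
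Borel $2\times2$ matrix function with $\Sigma\Sigma'=\mathrm{diag}(a_1,a_2)$ for $y>0$, and
put $\mathbf G(y)=(-g_1,g_2)'$ there. For $y\le0$, interchange the two diagonal entries and
the two coordinates of $\mathbf G$. Consider
\begin{equation}\label{planar}
 \dd\mathbf X=\Sigma(X_1-X_2)\dd B+\mathbf G(X_1-X_2)\dd t,
\end{equation}
and the unit vector $u(y):=\Sigma(y)'(1,-1)'$. For $\Sigma$ constant on each half-line,
\cite[Theorem 5.2]{FIKP} shows that the solution is strong unless the two values of $u$ are
opposite. The positive part of that theorem extends as follows.

\begin{proposition}
If $\inf_yu(y)\cdot e>0$ for some unit vector $e$, and the gauge $|u(x)-u(y)|$ is
recurrent, then \eqref{planar} has a pathwise unique, strong solution.
\end{proposition}

\begin{proof}
The process $\mathbf X$ is determined by $B$ and by $Y=X_1-X_2$, which solves
$\dd Y=u(Y)\cdot\dd B-\lambda\sgn(Y)\dd t$. Put $\theta(y)=\int_0^ye^{2\lambda|v|}\dd v$. In
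an orthonormal basis $(e^\perp,e)$, the process $\theta(Y)$ solves \eqref{BM} with
$\sigma=(\theta'u)\circ\theta^{-1}$. Its gauge is recurrent by Proposition \ref{P:rec}(b).
Theorem \ref{T:main} and weak existence for \eqref{BM} complete the proof.
\end{proof}

\subsection{\textsc{Discussion}}

One might hope that recurrence is necessary for every individual coefficient. This is
false: near-periodicity can preserve uniqueness although the tree is transient.

\begin{example}\label{E:res}
Put $b_j=2^{j^3}$, $a_j=j^2/b_{j-1}$ and $p_j=a_j/b_j$. With $j_0$ large, let $g\equiv1$ and
$f(x)=\sum_{j\ge j_0}a_j\|x/p_j\|$. Then $|f(x)-f(y)|\le f(|x-y|)$.

Let $1\le m\le b_j/b_{j-1}$ be an integer, and let $z=mp_j+v$ with
$0\le v\le mp_jb_{j-1}/b_j$. Then
\[
 f(z)+z\le3b_{j-1}z+b_jv+a_{j+1}\le11\,mp_jb_{j-1}.
\]
This range of $z$ contributes at least $1/(121\,mj^2)$ to $\int(f(z)+z)^{-2}\dd z$. The sum
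over $m$ is bounded away from zero, and the ranges shrink to the origin as $j\to\infty$. So
the integral diverges at $0+$. For two solutions,
$\int_0^t\I_{\{D>0\}}(f(D)+D)^{-2}\dd\q D\le\q M(t)$. As in \cite{LG}, the occupation
formula forces $L^D\equiv0$. Pathwise uniqueness therefore holds for all drivers.

Yet the gauge is transient. Let $p_{j+1}\le r<p_j$. On each period of the $(j+1)$-st term,
$f$ has standard deviation at least $a_{j+1}/10$. Also, $[x-r,x+r]$ contains an interval of
length $r/2$ on which the sum of the terms up to the $j$-th is monotone, with slope at least
$b_j/2$ in absolute value; the remainder is at most $a_{j+1}$. Together these facts give
$k_r(x)\ge\varpi(r)^2/C$ for all $x$, where $\varpi(r):=a_{j+1}\vee b_jr$. Moreover
\[
 \int_0^{p_{j_0}}\varpi(r)^{-2}\dd r\le\sum_j\frac2{a_{j+1}b_j}=\sum_j\frac2{(j+1)^2}<\infty .
\]
For short $J$ we have $h(3J)\le|J|/2$, since $f$ is uniformly continuous. By Lemma
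\ref{L:basic}, $h(3J)<r\le|J|$ implies $|J|\le Cr/\varpi(r)$. Summing over the short $J$
that contain a given $x$,
\[
 \sum_{J\ni x}\frac{|J|^2}{h(3J)}\le2\sum_{J\ni x}\int_{h(3J)}^{|J|}\frac{|J|^2}{r^2}\dd r
 \le C\int_0^{p_{j_0}}\frac{\dd r}{\varpi(r)^2}.
\]
So Lebesgue measure on $[0,1)$ has finite energy, and \eqref{reg} cannot be omitted from
Theorem \ref{T:reg}.
\end{example}

\begin{example}
Orthogonality cannot be omitted from Theorem \ref{T:main}, even when $N$ strictly dominates
$\int f(Y)\dd M$. Let $g\equiv1$, $f(0)=1$ and $f(y)=(-1)^{\lfloor\log_2|y|\rfloor}$ for
$y\ne0$. Then $\omega_I(r)^2\le Cr\log(1/r)$ for small $r$, so the gauge is recurrent. Let
$N$ be a Brownian motion and $M=-\frac13\int f(2N/3)\dd N$. Since $f(2y)=-f(y)$ for
$y\ne0$, both $2N/3$ and $4N/3$ solve \eqref{eq} with $y_0=0$ and $A\equiv0$.
\end{example}

Two questions are not settled here. The coefficient constructed for Theorem \ref{T:gauge}
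is random, and we do not know whether a nonrandom one exists for every transient monotone
gauge. Nor do we know whether Theorem \ref{T:transfer} extends to irregular coefficients
with nonconstant $g$.

\end{document}
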